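\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cT}{\mathcal T}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\QMA}{\mathsf{QMA}}

\title[Quantum Instances of Low Degree Without Solutions]{Quantum Satisfiability Instances of Low Degree Without Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every sufficiently large $k$, we construct an unsatisfiable instance of quantum $k$-SAT with rank-one projectors in which each qubit occurs in at most $\left(1+O\left(\frac{\log k}{k}\right)\right)\frac{2^k}{ek}$ projectors. Thus the degree bound given by the quantum Lov\'asz local lemma is asymptotically sharp on qubits, and the quantum threshold is asymptotically half of the threshold for classical $k$-SAT. This answers a problem of Sattath.

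With a second construction, we show for every $k\ge25$ that quantum $k$-SAT becomes $\QMA_1$-hard as soon as the degree exceeds this threshold by one. This answers another problem of Sattath for these values of $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite set, whose elements are called qubits. A \emph{state} on $V$ is a function $\psi\colon\{0,1\}^V\to\C$. A \emph{constraint} with \emph{scope} $S\subseteq V$ is a nonzero function $\varphi\colon\{0,1\}^S\to\C$, whose values are called its coefficients. The state $\psi$ \emph{satisfies} $\varphi$ if
\[
\sum_{x\in\{0,1\}^S}\varphi(x)\psi(x,y)=0\qquad\text{for every }y\in\{0,1\}^{V\setminus S}.
\]
Equivalently, $\psi$ is annihilated by the rank-one projector onto $\overline\varphi$, acting on the qubits of $S$. A \emph{$k$-QSAT instance} is a finite list of constraints whose scopes have size $k$, and it is \emph{satisfiable} if some nonzero state satisfies all of them. The \emph{degree} of a qubit is the number of constraints whose scope contains it. We write $\Delta(I)$ for the maximum degree of an instance $I$, and call a $k$-QSAT instance with $\Delta(I)\le s$ a \emph{$(k,s)$-instance}. In the decision problem, one has to distinguish satisfiable instances from those in which the least eigenvalue of the sum of the projectors exceeds a given inverse polynomial. This problem was introduced by Bravyi~\cite{Bravyi}, and it is $\QMA_1$-complete for $k\ge3$~\cite{GN}.

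If every constraint is the indicator function of a single string, then we recover classical $k$-SAT. Let $f(k)$ be the largest $s$ such that every classical $(k,s)$-instance is satisfiable. Extending a result of Tovey~\cite{Tovey}, Kratochv\'il, Savick\'y, and Tuza~\cite{KST} proved that $(k,f(k)+1)$-SAT is NP-complete for every $k\ge3$. They also deduced $f(k)\ge\lfloor 2^k/(ek)\rfloor$ from the Lov\'asz local lemma. Successively better upper bounds were found by Savick\'y and Sgall~\cite{SS}, Hoory and Szeider~\cite{HS}, and Gebauer~\cite{Gebauer}. Gebauer, Szab\'o, and Tardos~\cite{GST} then showed that
\begin{equation}\label{eq:classical}
f(k)=\bigl(2+O(k^{-1/2})\bigr)\frac{2^k}{ek}.
\end{equation}
The factor $2$ in their lower bound comes from the lopsided local lemma, which exploits the fact that two clauses conflict only through opposite literals.

The quantum threshold is less well understood. Let $f^*(k)$ be the largest $s$ such that every $(k,s)$-instance is satisfiable. Ambainis, Kempe, and Sattath~\cite{AKS} proved a quantum local lemma and deduced that every $k$-QSAT instance of maximum degree at most $2^k/(ek)$ is satisfiable. Hence
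\begin{equation}\label{eq:known}
\left\lfloor\frac{2^k}{ek}\right\rfloor\le f^*(k)\le f(k).
\end{equation}
Sattath, Morampudi, Laumann, and Moessner~\cite{SMLM} extended Shearer's criterion~\cite{Shearer} to the quantum setting. He, Li, Sun, and Zhang~\cite{HLSZ} showed that this criterion is tight when the particles may have large dimension, but their theorem does not determine $f^*(k)$, which concerns qubits. For qubits, the unsatisfiability bounds for random instances due to Bravyi, Moore, and Russell~\cite{BMR} and Ravelomanana~\cite{Rav} require average degree of order $k2^k$ and $2^k$, respectively, so they do not improve~\eqref{eq:known}. Sattath~\cite{Sattath} observed that the lopsided local lemma has no evident quantum analogue, and raised the following question.

\begin{problem}[Sattath~\cite{Sattath}]\label{prob:threshold}
Is $f^*(k)=f(k)$? In particular, does the factor $2$ gained from the lopsided local lemma persist for quantum instances?
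\end{problem}

In the same paper, Sattath proved that $(k,f^*(k)+2)$-QSAT is $\QMA_1$-hard for every $k\ge15$. Since $(k,f^*(k))$-QSAT is trivial, this leaves exactly one degree undecided.

\begin{problem}[Sattath~\cite{Sattath}]\label{prob:jump}
Is $(k,f^*(k)+1)$-QSAT already $\QMA_1$-hard?
\end{problem}

Our construction for Problem~\ref{prob:threshold} adapts the tree construction of Song and Wang~\cite{SW} for hypergraphs without independent transversals, which in turn builds on work of Groenland, Kaiser, Treffers, and Wales~\cite{GKTW}. Song and Wang place a block of $b$ values at each internal vertex of a tree, and let the number $j$ of excluded values change by only one from level to level. The cost of a level is then governed by $x(1-x)^{k-1}$ with $x=j/b$, whose maximum is $\beta_k:=(k-1)^{k-1}/k^k$. Their use of many private subtrees also ensures that the load on a block comes almost entirely from the edges in which it is the top block. We keep both features and represent a block by $\log_2b$ qubits. The new point is that, if the excluded values form an error-correcting code, then a quantum constraint saves the full factor $1-j/b$ by touching a single qubit of the block.

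\begin{theorem}\label{thm:main}
For every sufficiently large $k$, there is an unsatisfiable $k$-QSAT instance $I_k$ with integer coefficients such that
\[
\Delta(I_k)\le\left(1+O\left(\frac{\log k}{k}\right)\right)\frac{2^k}{ek}.
\]
\end{theorem}

In view of~\eqref{eq:classical} and~\eqref{eq:known}, Theorem~\ref{thm:main} determines $f^*(k)$ asymptotically and answers Problem~\ref{prob:threshold} in the negative. The proof borrows three further ideas. A single linear relation can eliminate different monomials in different contexts, as in the finite-dimensional algebras of Wisliceny and of Iyudu and Shkarin; see~\cite{IS}. A large register shared by many generic constraints brings their rank close to a Hall-type bound, as in the theory of blow-ups of matrix spaces; see~\cite{BJP}. Finally, the potential in Lemma~\ref{lem:clearing} is the usual one from the multiplicative weights method~\cite{AHK}.

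A separate construction, which forces one qubit into a fixed state, answers Problem~\ref{prob:jump} for all but finitely many $k$.

\begin{theorem}\label{thm:jump}
For every fixed $k\ge25$, the problem $(k,f^*(k)+1)$-QSAT is $\QMA_1$-hard.
\end{theorem}

Section~\ref{sec:tree} contains the tree construction and the proof of Theorem~\ref{thm:main}. Section~\ref{sec:forcing} contains the forcing construction and the proof of Theorem~\ref{thm:jump}.

\section{The tree construction}\label{sec:tree}

Throughout this section, $k$ is sufficiently large, and we put
\begin{gather*}
m:=\lceil6\log_2k\rceil,\qquad b:=2^m,\qquad \ell:=k-m,\qquad J:=\left\lfloor\frac{b}{4m}\right\rfloor,\\
R:=\left\lceil2^k\left(\frac{k}{k-1}\,\beta_{\ell+1}+\frac1{k^2}\right)\right\rceil.
\end{gather*}
Note that $b\ge k^6$, and that $\beta_{\ell+1}=\max_{0\le x\le1}x(1-x)^\ell$ lies between $1/(e(\ell+1))$ and $1/(e\ell)$. We describe a rooted tree $\cT_k$ and the form of the constraints placed on it. We then select these constraints and check that the resulting instance is unsatisfiable and has low degree.

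\subsection*{The tree $\cT_k$}
Let $T_0$ be a single vertex. For $j=0,1,\ldots,J$, let $T_{j+1}$ have a root with $k\ell$ children, each of which is the root of its own copy of $T_j$. These children are divided into $\ell$ groups of size $k$. Set $\cT_k:=T_{J+1}$, and say that the root of a copy of $T_j$ has \emph{height} $j$.

We assign a set $D_j\subseteq\{0,1\}^m$ of excluded values to each height. Choose $h$ with $m<2^h\le2m$, and label the $m$ coordinates by distinct nonzero vectors of $\mathbb F_2^h$. The strings in which the labels of the ones sum to zero form a shortened Hamming code. It has at least $b/(2m)$ words, and any two of them differ in at least three coordinates. For $0\le j\le J$, let $D_j$ consist of $j$ of these words. Let $D_{J+1}:=\{0,1\}^m$.

\subsection*{The instance $I_k$}
Each vertex $u$ of $\cT_k$ receives its own ordered \emph{block} $B_u$ of $m$ qubits. The aim is to force every solution to vanish on all strings whose restriction to $B_u$ lies in $D_j$, where $j$ is the height of $u$.

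Fix a vertex $u$ of height $j+1$, where $0\le j\le J$. The following notation depends on $u$ and is used until the end of Lemma~\ref{lem:rank}. Let $Q_i$ be the union of the blocks of the children in the $i$th group, so that $|Q_i|=km$. Write
\[
Q:=Q_1\cup\cdots\cup Q_\ell=\{v_1,\ldots,v_n\}
\qquad\text{and}\qquad
D_{j+1}=\{\tau_1,\ldots,\tau_M\},
\]
where $n=k\ell m$. A \emph{transversal} is a set $L\subseteq Q$ with exactly one qubit in each $Q_i$. For $S\subseteq Q$ and $x\in\{0,1\}^S$, put $w(x):=\sum_{v_p\in S}2^{p-1}x(v_p)$. Given a transversal $L$ and a positive integer $t$, define a constraint with scope $B_u\cup L$ by
\[
\varphi_{L,t}(\tau,x):=
\begin{cases}
t^{\,a2^n+w(x)}&\text{if }\tau=\tau_a\text{ with }1\le a\le M,\\
0&\text{if }\tau\notin D_{j+1}.
\end{cases}
\]
This scope has size $m+\ell=k$. For each internal vertex $u$, the instance $I_k$ contains $R$ constraints $\varphi_{L_1,t_1},\ldots,\varphi_{L_R,t_R}$. The transversals $L_i$ are provided by Lemma~\ref{lem:clearing}, and the integers $t_i$ by Lemma~\ref{lem:rank}.

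\subsection*{The choice of the constraints}
For a set $U$ of strings and a set $S$ of coordinates, let $\pi_S(U)$ be the set of strings obtained from members of $U$ by deleting the coordinates in $S$. Deleting one coordinate can halve the size of a set. We begin by showing that it loses less on average if the set avoids $D_j$.

\begin{lemma}\label{lem:cube}
If $0\le j\le J$ and $U\subseteq\{0,1\}^m\setminus D_j$, then
\[
\frac1m\sum_{v=1}^m|\pi_{\{v\}}(U)|\ge\frac{|U|}{2(1-j/b)}.
\]
\end{lemma}

\begin{proof}
For $A\subseteq\{0,1\}^m$, let $\partial A$ be the number of edges of the cube with exactly one end in $A$. The edge-isoperimetric inequality~\cite{Harper} states that $\partial A\ge|A|\log_2(b/|A|)$ for nonempty $A$. The sum in the lemma counts the edges meeting $U$, so it equals $(m|U|+\partial U)/2$. It therefore suffices to prove that
\begin{equation}\label{eq:boundary}
\partial U\ge\frac{mj}{b-j}\,|U|.
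\end{equation}

Let $X:=\{0,1\}^m\setminus(U\cup D_j)$. Suppose that $|X|\le b/4$, so that $\partial X\ge2|X|$. Since distinct words of $D_j$ are at distance at least three, we have $\partial D_j=mj$, and at most $|X|$ edges join $D_j$ to $X$. Hence
\[
\partial U=\partial(D_j\cup X)\ge mj+\partial X-2|X|\ge mj.
\]
This gives~\eqref{eq:boundary}, because $|U|\le b-j$.

If $|X|>b/4$, then $|U|<3b/4$ and $\partial U\ge|U|\log_2(4/3)\ge|U|/3$. As $j\le mj\le b/4$, we have $mj/(b-j)\le1/3$, and~\eqref{eq:boundary} holds again.
\end{proof}

Let $\Omega$ be the set of strings in $\{0,1\}^Q$ whose restriction to the block of every child of $u$ lies outside $D_j$, and put $\rho:=\bigl(2(1-j/b)\bigr)^{-\ell}$.

\begin{lemma}\label{lem:product}
If $U\subseteq\Omega$ and $L$ is a uniformly random transversal, then $\E|\pi_L(U)|\ge\rho|U|$.
\end{lemma}

\begin{proof}
The qubits of $L$ are independent, and we delete them one at a time. Condition on those chosen from $Q_1,\ldots,Q_{i-1}$, and let $U'$ be the image of $U$ after their deletion. Condition also on the block $B\subseteq Q_i$ containing the next qubit $v$. Then $v$ is uniform in $B$, and no coordinate of $B$ has been deleted so far.

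Partition $U'$ according to the values outside $B$. Each part may be viewed as a subset of $\{0,1\}^m\setminus D_j$, and distinct parts have disjoint images under $\pi_{\{v\}}$. Applying Lemma~\ref{lem:cube} to each part shows that the conditional expectation of $|\pi_{\{v\}}(U')|$ is at least $|U'|/(2(1-j/b))$. The lemma follows after $\ell$ steps.
\end{proof}

We select the transversals by means of a deletion process. A \emph{chip} is a pair $c=(a,\omega)$ with $1\le a\le M$ and $\omega\in\Omega$. Its \emph{level} is $a$, and its \emph{weight} is $W(c):=a2^n+w(\omega)$. Distinct chips have distinct weights, and a chip of higher level is always heavier. For a transversal $L$, an \emph{$L$-fibre} is the set of all chips $(a,\omega)$ for which $\omega$ has a prescribed restriction to $Q\setminus L$. Thus the $L$-fibres partition the chips.

Given transversals $L_1,\ldots,L_R$, start with all chips. In round $i$, delete the heaviest remaining chip from every $L_i$-fibre that still contains a chip. Call the sequence \emph{clearing} if no chip remains after round $R$.

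\begin{lemma}\label{lem:clearing}
There is a clearing sequence $L_1,\ldots,L_R$ in which every qubit of $Q$ occurs at most $R/k$ times.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:rounds}
\rho R\ge\frac{k}{k-1}M+k^3m.
\end{equation}
Note that $\rho^{-1}=2^kb^{-1}(1-j/b)^\ell$. If $j<J$, then $M=j+1$, and the right-hand side of~\eqref{eq:rounds} is at most $\frac{k}{k-1}j+k^4$. Moreover,
\[
\rho^{-1}\left(\frac{k}{k-1}j+k^4\right)
\le2^k\left(\frac{k}{k-1}\cdot\frac jb\left(1-\frac jb\right)^\ell+\frac{k^4}{b}\right)\le R.
\]
If $j=J$, then $M=b$ and $j/b\ge1/(5m)$. Since $m=O(\log k)$, we have $e^{-\ell/(5m)}\le\beta_{\ell+1}$ for large $k$, and so
\[
\rho^{-1}\left(\frac{k}{k-1}b+k^3m\right)
\le2^k\left(\frac{k}{k-1}e^{-\ell/(5m)}+\frac{k^4}{b}\right)\le R.
\]
This proves~\eqref{eq:rounds}.

Choose $L_1,\ldots,L_R$ independently and uniformly at random. Put $\theta:=k/(k-1)$, so that
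\begin{equation}\label{eq:geometric}
\sum_{a=1}^{q}\theta^a\le k\theta^q\qquad\text{for every }q\ge1.
\end{equation}
Let $\Phi_i$ be the sum of $\theta^a$ over all chips $(a,\omega)$ remaining after round $i$. Condition on the first $i-1$ rounds, and let $U_a$ be the set of all $\omega$ for which $(a,\omega)$ remains. Then $\Phi_{i-1}=\sum_a\theta^a|U_a|$.

Consider an $L_i$-fibre whose highest remaining level is $q$. Round $i$ deletes from it a chip of level $q$. By~\eqref{eq:geometric}, this lowers the potential by at least $k^{-1}\sum_a\theta^a$, where $a$ runs over the levels still present in this fibre. Exactly $|\pi_{L_i}(U_a)|$ fibres contain a remaining chip of level $a$. Therefore
\[
\Phi_{i-1}-\Phi_i\ge\frac1k\sum_{a=1}^M\theta^a|\pi_{L_i}(U_a)|.
\]
By Lemma~\ref{lem:product}, the conditional expectation of the right-hand side is at least $\rho\Phi_{i-1}/k$. We also have $\Phi_0\le k\theta^M|\Omega|$, $\theta\le e^{1/(k-1)}$, and $|\Omega|\le2^{k^2m}$. Together with~\eqref{eq:rounds}, these bounds give
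\[
\E\,\Phi_R\le k\theta^M|\Omega|\,e^{-\rho R/k}\le k\left(\frac2e\right)^{k^2m}<\frac12.
\]
Since $\Phi_R\ge1$ whenever a chip remains, the sequence is clearing with probability greater than $1/2$.

The number of occurrences of a fixed qubit is binomial with mean $R/(km)\le R/(2k)$. By Chebyshev's inequality, it exceeds $R/k$ with probability at most $4k/(mR)$. The probability that this happens for one of the $k\ell m$ qubits is at most $4k^3/R<1/2$. Hence some sequence has both properties.
\end{proof}

The next lemma turns the deletion process into linear algebra.

\begin{lemma}\label{lem:rank}
For every clearing sequence $L_1,\ldots,L_R$, there are positive integers $t_1,\ldots,t_R$ with the following property. Suppose that a state $\psi$ on $B_u\cup Q$ satisfies $\varphi_{L_1,t_1},\ldots,\varphi_{L_R,t_R}$, and that $\psi(\tau,\omega)=0$ whenever $\omega\notin\Omega$. Then $\psi(\tau,\omega)=0$ whenever $\tau\in D_{j+1}$.
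\end{lemma}

\begin{proof}
For a chip $c=(a,\omega)$, write $\psi(c):=\psi(\tau_a,\omega)$. Take the equation imposed by $\varphi_{L_i,t_i}$ at $y\in\{0,1\}^{Q\setminus L_i}$, and multiply it by $t_i^{w(y)}$. Since $w(x,y)=w(x)+w(y)$, it becomes
\begin{equation}\label{eq:fibre}
\sum_{c\in F}t_i^{W(c)}\psi(c)=0,
\end{equation}
where $F$ is the $L_i$-fibre determined by $y$.

Call $(i,F)$ a \emph{row} if a chip is deleted from the $L_i$-fibre $F$ in round $i$, and denote this chip by $g(i,F)$. As the sequence is clearing, $g$ is a bijection from rows to chips. The equations~\eqref{eq:fibre} indexed by rows therefore form a square system in the unknowns $\psi(c)$. Its determinant is
\[
\sum_{g'}\pm\prod_{(i,F)}t_i^{W(g'(i,F))},
\]
where $g'$ runs over the bijections from rows to chips with $g'(i,F)\in F$ for every row.

Let $g'\ne g$ be such a bijection, and let $i$ be the first round containing a row on which they differ. All chips deleted before round $i$ are assigned by $g'$ to earlier rows. Thus, for every row $(i,F)$, the chip $g'(i,F)$ is still present in $F$ at the start of round $i$. It follows that $W(g'(i,F))\le W(g(i,F))$, with strict inequality for at least one $F$. Hence the exponent of $t_i$ in the term of $g'$ is smaller than in the term of $g$.

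The term of $g$ therefore cannot cancel, and the determinant is a nonzero polynomial in $t_1,\ldots,t_R$. Choose positive integers at which it does not vanish. Then~\eqref{eq:fibre} forces $\psi(c)=0$ for every chip $c$, which proves the lemma.
\end{proof}

\subsection*{Properties of $I_k$}
The instance $I_k$ is now fully specified, and its coefficients are integers. Two properties remain to be checked.

\begin{lemma}\label{lem:unsat}
The instance $I_k$ is unsatisfiable.
\end{lemma}

\begin{proof}
Let $\psi$ satisfy all constraints of $I_k$. We show by induction on $j$ that, for every vertex $u$ of height $j$, the state $\psi$ vanishes on all strings whose restriction to $B_u$ lies in $D_j$. This is vacuous for $j=0$.

Let $u$ have height $j+1$, and fix arbitrary values for the qubits outside the blocks of $u$ and its children. The resulting restriction of $\psi$ satisfies the constraints placed at $u$. By the induction hypothesis for the children of $u$, it vanishes at $(\tau,\omega)$ whenever $\omega\notin\Omega$. Lemma~\ref{lem:rank} completes the induction step. At the root of $\cT_k$ we have $D_{J+1}=\{0,1\}^m$, and hence $\psi=0$.
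\end{proof}

\begin{lemma}\label{lem:degree}
We have $\Delta(I_k)\le\left(1+O\left(\frac{\log k}{k}\right)\right)\frac{2^k}{ek}$.
\end{lemma}

\begin{proof}
A qubit of $B_u$ lies in at most $R$ constraints placed at $u$. By Lemma~\ref{lem:clearing}, it lies in at most $R/k$ constraints placed at the parent of $u$. It lies in no other constraint, so
\[
\Delta(I_k)\le\left(1+\frac1k\right)R
\le\left(1+O\left(\frac1k\right)\right)\frac{2^k}{e(k-m)}.
\]
The lemma follows from $m=O(\log k)$.
\end{proof}

\begin{remark}
A classical clause with scope $B_u\cup L$ forbids the same pattern in every $L$-fibre, and it is wasted on each fibre in which this pattern is already excluded. In Lemma~\ref{lem:rank}, one constraint accounts for a new chip in every fibre that is not yet empty. This is the only place where the construction uses superpositions. The factor $\log k$ in the error term arises because $m$ qubits of each scope are spent on the top block. We do not determine the true order of this term.
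\end{remark}

Lemmas~\ref{lem:unsat} and~\ref{lem:degree} prove Theorem~\ref{thm:main}. Combining it with~\eqref{eq:classical} and~\eqref{eq:known} gives the following.

\begin{corollary}
As $k\to\infty$,
\[
f^*(k)=\left(1+O\left(\frac{\log k}{k}\right)\right)\frac{2^k}{ek}
\qquad\text{and}\qquad
\frac{f^*(k)}{f(k)}\to\frac12.
\]
In particular, both parts of Problem~\ref{prob:threshold} have a negative answer.
\end{corollary}

\section{The forcing construction}\label{sec:forcing}

Fix $k\ge25$, and put $s:=f^*(k)+1$, $n:=k-1$, and $r:=\lceil(3/2)^nn\ln3\rceil$. Then
\begin{equation}\label{eq:room}
r\le\left\lfloor\frac{2^k}{ek}\right\rfloor\le s-1.
\end{equation}
Indeed, at $k=25$ we have $(3/2)^nn\ln3<444000$ and $2^k/(ek)>493000$. Each time $k$ increases by one, the first quantity grows by a factor less than $1.6$, and the second by a factor greater than $1.9$.

As in~\cite{KST,Sattath}, we pad short constraints with qubits that are forced into a fixed state. The difficulty is to force a qubit without exceeding degree $s$. We first obtain a qubit that is only partly restricted, and then combine $n$ private copies of it. For a state $\psi$ and a distinguished qubit $u$, we write $\psi=(\psi_0,\psi_1)$, where $\psi_c$ is the state on the other qubits obtained by giving $u$ the value $c$.

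\begin{lemma}\label{lem:split}
There is a satisfiable $(k,s)$-instance $G$ with integer coefficients and a qubit $u$ of degree one such that, if $(\gamma,0)$ and $(0,\gamma)$ both satisfy $G$, then $\gamma=0$.
\end{lemma}

\begin{proof}
By the definition of $s$, some $(k,s)$-instance is unsatisfiable. This means that its system of linear equations has a nonzero minor of full column size. That minor is a polynomial in the coefficients, so the coefficients may be replaced by suitable positive integers; this is the genericity argument of~\cite{LMSS}. Among all unsatisfiable $(k,s)$-instances with integer coefficients, with the same number of constraints, and with no qubit of degree zero, choose an instance $I$ with the most qubits.

Some qubit $v$ of $I$ has degree at least two, since constraints with disjoint scopes can be satisfied separately. Take a constraint $\varphi$ whose scope contains $v$, and replace $v$ in this scope by a new qubit $u$. The resulting $(k,s)$-instance $G$ has more qubits than $I$, so it is satisfiable.

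Suppose that $(\gamma,0)$ and $(0,\gamma)$ satisfy $G$. Then $\gamma$ satisfies every constraint of $I$ other than $\varphi$. Moreover, $\sum_x\varphi(c,x)\gamma(c',x,y)=0$ for all $c,c'\in\{0,1\}$ and all $y$. Here $c'$ is the value of $v$, the string $x$ ranges over the rest of the scope, and $y$ gives the values of the remaining qubits. Taking $c'=c$ and summing over $c$ shows that $\gamma$ also satisfies $\varphi$. Hence $\gamma=0$.
\end{proof}

We next treat a model for this restriction. The \emph{pair constraint} on two qubits has coefficient $1$ at $00$ and $11$, and coefficient $0$ at $01$ and $10$. The following dimension count is in the spirit of the drift argument in~\cite{Rav}.

\begin{lemma}\label{lem:pairs}
Impose the pair constraint on each of $n$ disjoint pairs of qubits $\{u_i,u_i'\}$. One can add $r$ constraints with integer coefficients and scope $\{u_1,\ldots,u_n\}$ so that only the zero state satisfies all the constraints.
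\end{lemma}

\begin{proof}
Let $U$ be any space of states satisfying the pair constraint on $\{u,u'\}$, where $u$ is the distinguished qubit. Consider the three linear maps on $U$ that send $\psi$ to $\psi_0$, to $\psi_1$, and to $\psi_0-\psi_1$. Their kernels consist of states of the forms $(0,\alpha)$, $(\beta,0)$, and $(\gamma,\gamma)$, respectively. If three such states sum to zero, then $(\gamma,0)$ and $(0,\gamma)$ both lie in $U$. The pair constraint now shows that $\gamma$ vanishes for both values of $u'$, so all three states are zero. Thus the sum of the kernels is direct, and one of the three maps has rank at least $\frac23\dim U$.

Now let $U$ be a space of states satisfying all $n$ pair constraints. Each of the above maps preserves the constraints on the other pairs, so we may apply this observation to $u_1,\ldots,u_n$ in turn. The composition has rank at least $(2/3)^n\dim U$. Its kernel consists of the states of $U$ that satisfy one constraint with scope $\{u_1,\ldots,u_n\}$ and coefficients in $\{0,\pm1\}$. The pair constraints alone have a solution space of dimension $3^n$. After $r$ constraints are added in this way, the dimension is at most $3^n(1-(2/3)^n)^r<1$.
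\end{proof}

Take disjoint copies $G_1,\ldots,G_n$ of $G$, with distinguished qubits $u_1,\ldots,u_n$, and take a new qubit $z$. For each of the $r$ constraints $\varphi$ added in Lemma~\ref{lem:pairs}, include the constraint $(c,x)\mapsto c\,\varphi(x)$ with scope $\{z,u_1,\ldots,u_n\}$, where $c$ is the value of $z$. Denote the resulting instance by $F_k$.

\begin{lemma}\label{lem:force}
The instance $F_k$ is a satisfiable $(k,s)$-instance in which $z$ has degree at most $s-1$. Every state satisfying $F_k$ vanishes on all strings with $z=1$.
\end{lemma}

\begin{proof}
The degrees of $z$ and $u_i$ are $r$ and $r+1$, so the degree bounds follow from~\eqref{eq:room}. A tensor product of nonzero solutions of the $G_i$, with $z$ set to $0$, satisfies $F_k$.

Let $E$ be the space of states on the qubits of $G$ other than $u$. Write the equations of $G$ as $A_0\psi_0+A_1\psi_1=0$, where $A_0,A_1\colon E\to E'$ are linear. By Lemma~\ref{lem:split}, the map $\iota(\gamma):=(A_0\gamma,A_1\gamma)$ from $E$ to $\C^2\otimes E'$ is injective. Regard this factor $\C^2$ as a qubit $u'$. Then a state $\psi$ satisfies $G$ exactly when $(\mathrm{id}\otimes\iota)\psi$ satisfies the pair constraint on $\{u,u'\}$.

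Let $\chi$ be the restriction to $z=1$ of a state satisfying $F_k$. Then $\chi$ satisfies every $G_i$ and the $r$ added constraints of Lemma~\ref{lem:pairs}. Applying $\iota$ in each copy of $G$ gives a vector
\[
\chi'\in(\C^2\otimes\C^2)^{\otimes n}\otimes(E')^{\otimes n}.
\]
It satisfies all $n$ pair constraints. It also satisfies the $r$ added constraints, since $\iota$ does not act on the qubits $u_i$. Expanding in a basis of $(E')^{\otimes n}$ and applying Lemma~\ref{lem:pairs} to each coordinate, we find that $\chi'=0$. As $\iota$ is injective, $\chi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
We reduce from $(15,f^*(15)+2)$-QSAT, which is $\QMA_1$-hard by~\cite{Sattath}. The list of all $2^{15}$ clauses on $15$ variables is unsatisfiable, so $f^*(15)+2\le2^{15}+1\le s$.

Let $I$ be an instance of this problem. For each constraint $\varphi$ of $I$, add $k-15$ new copies of $F_k$, with forced qubits $z_1,\ldots,z_{k-15}$. Extend the scope of $\varphi$ by these qubits, keeping its coefficients where $z_1=\cdots=z_{k-15}=0$ and setting all other coefficients to zero. By Lemma~\ref{lem:force}, the result is a $(k,s)$-instance $I'$. It can be computed in polynomial time, since $F_k$ has integer coefficients and depends only on $k$. If $I$ has a nonzero solution, then its tensor product with nonzero solutions of the copies of $F_k$ satisfies $I'$.

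For the other direction, let $H(\cdot)$ denote the sum of the projectors of an instance, and let $P_z$ be the projector onto $z=1$. Lemma~\ref{lem:force} gives $\ker H(F_k)\subseteq\ker P_z$. Hence $H(F_k)\succeq\mu P_z$ for some $\mu\in(0,1]$ depending only on $k$. If $\Pi$ is the projector of $\varphi$, then the projector of its extension is $\Pi'=\Pi\prod_i(1-P_{z_i})$. All these projectors commute, so
\[
\Pi'+\mu\sum_iP_{z_i}\succeq\mu\Bigl(\Pi'+\sum_iP_{z_i}\Bigr)\succeq\mu\Pi.
\]
Summing over the constraints of $I$ gives $H(I')\succeq\mu\,H(I)\otimes\mathrm{id}$. Thus the least eigenvalue decreases by at most a constant factor, and the promise is preserved.
\end{proof}

\section*{Declaration on the use of AI}

The constructions, the proofs, and the text of this paper were produced by an AI model.

\end{document}
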